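\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\title[Detecting stable diffeomorphism: a short proof]{A Short Proof that
Semisimple Field Theories Detect Stable Diffeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

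\begin{abstract}
Reutter and Schommer-Pries proved that, under a finiteness condition, two
closed connected even-dimensional manifolds are stably diffeomorphic exactly
when no semisimple topological field theory tells them apart. We give a short
proof of this theorem, and of their description of what finite path integral
theories detect, for the same tangential structures. The main observation is
that each field on a manifold defines a character of a commutative monoid, and
that finite path integrals are positive combinations of these characters.
Linear independence of characters then replaces $\infty$-categorical M\"obius
inversion.

We also shorten the two steps involving semisimplicity. Stable diffeomorphism
invariance follows from the minimal polynomial of a single element, and the
theories needed for detection are semisimple because their algebras are
algebras of functions on finite sets.
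\end{abstract}

\maketitle

\section{Introduction}

A topological field theory assigns a number to every closed manifold, and one
would like to know how much of the manifold these numbers remember. For
\emph{semisimple} theories in even dimensions (Definition~\ref{def:ss}),
Reutter and Schommer-Pries~\cite{RSP} gave an answer in terms of stable
diffeomorphism\footnote{Two connected $2q$-manifolds are stably diffeomorphic
if they become diffeomorphic after forming the connected sum of each with the
same number of copies of $S^q\times S^q$. For $B$-stable diffeomorphism, the
diffeomorphism must respect the $B$-structures.}. The purpose of this paper is
to give a simpler proof of their results.

In the next two statements, $q\geq 1$ and $\beta\colon B\to \rB O(2q)$ is a
$(q-1)$-truncated\footnote{As in~\cite{RSP}, we call a map $n$-truncated or
$n$-connected if all its homotopy fibers are. Thus an $n$-connected map is
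bijective on $\pi_i$ for $i\leq n$ and surjective on $\pi_{n+1}$.} map with $B$
connected. The basic examples are $B=\rB O(2q)$ and $B=\rB SO(2q)$. The first
result, due to Reutter~\cite{Reutter} for oriented $4$-manifolds, limits what
semisimple theories can see.

\begin{maintheorem}[{\cite[Thm.~A]{RSP}}]\label{thm:A}
A semisimple $B$-structured field theory takes the same value on closed
connected $2q$-dimensional $B$-manifolds which are $B$-stably diffeomorphic.
\end{maintheorem}

The structure map of a $B$-manifold $M$ factors as $M\to X\to B$, an
$n$-connected map followed by an $n$-truncated one. The space $X$ over $B$ is
the \emph{$B$-$n$-type} of $M$. It is called \emph{$\pi$-finite} if the fibers
of $X\to B$ have finitely many components and finite homotopy groups. The main
theorem says that, under this condition, the limit set by Theorem~\ref{thm:A}
is attained by the finite path integral theories of Definition~\ref{def:FP}.

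\begin{maintheorem}[{\cite[Thm.~B and \S6.1]{RSP}}]\label{thm:B}
Let $M$ and $N$ be closed connected $2q$-dimensional $B$-manifolds with
$\pi$-finite $B$-$(q-1)$-types. The following are equivalent:
\begin{enumerate}
\item $M$ and $N$ are $B$-stably diffeomorphic;
\item every semisimple field theory takes the same value on $M$ and $N$;
\item every finite path integral theory of type $q-1$ takes the same value on
$M$ and $N$.
\end{enumerate}
\end{maintheorem}

Some finiteness hypothesis is necessary, even for simply connected
$6$-manifolds, as Novey has recently shown~\cite{Novey}.

\subsection{What finite path integrals remember}

Finite path integral theories descend from the gauge theories of
Dijkgraaf--Witten, Freed and Quinn~\cite{DW,FQ,Quinn}. A theory of type $n$ is
specified by an $n$-truncated map $X\to B$ with $\pi$-finite fibers and a
character $\omega$ of a bordism group $\Omega_d(X)$. Its value on $M$ is a
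weighted sum of the numbers $\omega([M,f])$ over all \emph{fields}, that is,
maps $f\colon M\to X$ over $B$. The heart of Theorem~\ref{thm:B} is the
following statement, in which the dimension and the tangential structure are
arbitrary.

\begin{maintheorem}[{\cite[\S4.4]{RSP}}]\label{thm:C}
Let $\beta\colon B\to\rB O(d)$ be any map and let $n\geq 0$. Let $M$ and $N$ be
closed $d$-dimensional $B$-manifolds whose $B$-$n$-types $u\colon M\to X$ and
$v\colon N\to Y$ are $\pi$-finite. All finite path integral theories of type
$n$ agree on $M$ and $N$ if and only if there is an equivalence
$p\colon Y\to X$ over $B$ with $p_*[N,v]=[M,u]$ in $\Omega_d(X)$.
\end{maintheorem}

In~\cite{RSP} this is deduced from the non-degeneracy of a pairing attached to
an $\infty$-category. That argument extends Lov\'asz's theorem on counting
homomorphisms~\cite{Lovasz67}. It climbs the Moore--Postnikov tower, performs a
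M\"obius inversion at each stage, and needs results on finitely dominated
spaces to keep the mapping spaces finite.

Our proof fixes the target $X$ and varies a space $E$ over it. For a field $f$,
the homotopy cardinality of the space of lifts of $f$ to $E$ is multiplicative
under fiber products over $X$. So $f$ defines a character of a monoid, and the
partition functions are sums of these characters with positive coefficients. By
linear independence, some field $g\colon N\to X$ has the same character as $u$.
Since $g$ lifts to $Y$, so does $u$, and hence $X$ is a retract of $Y$.
Symmetry and finiteness finish the proof.

Linear independence of characters is also used in~\cite[\S2.5]{RSP}, for the
bordism groups alone. The idea of fixing part of a homomorphism so that counts
become multiplicative is familiar in graph theory; see
Lov\'asz~\cite{Lovasz06}, and the Vandermonde argument of Cai and
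Govorov~\cite{CG}.

\subsection{The role of semisimplicity}

The proofs of Theorem~\ref{thm:A} in~\cite{Reutter,RSP}, and the recent account
in~\cite[\S2]{Novey}, split a theory into simple summands. They then exhibit
the value on $S^q\times S^q$ as a factor of an eigenvalue of the window map of
a Frobenius algebra, using a diffeomorphism constructed for the purpose. We
observe instead that all stabilizations of $M$ are computed by the powers of
the single element $x=Z(S^q\times D^q)$. Its minimal polynomial gives, for each
$r$, a formula
\[
Z(M)=\sum_{j\geq r}c_j\,Z\bigl(M\#^j(S^q\times S^q)\bigr)
\]
with finitely many coefficients $c_j$, all independent of $M$. The underlying
principle, that seeing beyond stable diffeomorphism requires nilpotence, is
attributed to Quinn in~\cite{Reutter}.

Finally, one must know that the detecting theories are semisimple. Two proofs
are sketched in~\cite[\S5.6]{RSP}, one through extended field theories and one
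through dimensional reduction and twisted group algebras. Only type $q-1$
matters for Theorem~\ref{thm:B}. In this case the groups appearing in the
second sketch are trivial, and we compute the algebras directly from the
definition.

\subsection{Organization of the paper}

Section~\ref{sec:FP} recalls finite path integral theories, and
Section~\ref{sec:detect} proves Theorem~\ref{thm:C}. In Section~\ref{sec:ss} we
prove Theorem~\ref{thm:A} and the semisimplicity of theories of type $q-1$.
Section~\ref{sec:main} deduces Theorem~\ref{thm:B}.

No result of~\cite{RSP} is assumed. We share with that paper two external
inputs: the existence of invertible field theories (Theorem~\ref{thm:inv}),
which is needed to define the theories in question, and Kreck's stable
classification (Theorem~\ref{thm:Kreck}). We neither need nor reprove the
general non-degeneracy theorem of~\cite{RSP}, or the semisimplicity of theories
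of higher type.

Throughout, $k$ is an algebraically closed field of characteristic zero, and
manifolds are smooth and compact. Fibers, pullbacks and mapping spaces are
meant in the homotopical sense.

\section{Finite path integral theories}\label{sec:FP}

The material of this section is standard.

\subsection{Spaces of lifts and homotopy cardinality}

A space is \emph{$\pi$-finite} if it has finitely many components, each with
finitely many non-trivial homotopy groups, all finite. We call a map
\emph{$n$-finite} if it is $n$-truncated and has $\pi$-finite fibers. Such maps
are closed under pullback and composition, and a map over $B$ between two
spaces which are $n$-finite over $B$ is again $n$-finite. This follows from the
long exact sequence of homotopy groups, and the same holds for $n$-truncated
maps.

\begin{lemma}\label{lem:lifts}
Let $X\to B$ be $n$-truncated, let $S\to S'$ be a map over $B$, and let
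$\rho\colon\Map_B(S',X)\to\Map_B(S,X)$ be the restriction map.
\begin{enumerate}
\item If $S\to S'$ is $n$-connected, for instance if $S'$ arises from $S$ by
attaching cells of dimension $\geq n+2$, then $\rho$ is an equivalence.
\item If $S'$ arises from $S$ by attaching finitely many cells of dimension
$\geq n+1$, then $\rho$ is injective on $\pi_0$.
\item If $X\to B$ is $n$-finite and $S$ is a finite complex, then
$\Map_B(S,X)$ is $\pi$-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the orthogonality of $n$-connected and $n$-truncated maps from
obstruction theory~\cite[Ex.~5.2.8.16]{HTT}. When one $m$-cell is attached,
each fiber of $\rho$ is empty or an $m$-fold loop space of a fiber of $X\to B$.
Such a loop space is contractible if $m>n$, and is $\pi$-finite if $X\to B$ is
$n$-finite. Parts (2) and (3) follow by induction on the cells.
\end{proof}

For a $\pi$-finite space $S$ and a function $\alpha$ from $\pi_0S$ to a
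$k$-vector space, put
\[
\int_{s\in S}\alpha(s)=\sum_{[s]\in\pi_0S}
\Bigl(\,\prod_{i\geq1}|\pi_i(S,s)|^{(-1)^i}\Bigr)\alpha(s),
\qquad \#S=\int_S1 .
\]
The weights are positive rational numbers. In particular the \emph{homotopy
cardinality} $\#S$ vanishes only if $S$ is empty. Clearly
$\#(S\times S')=\#S\cdot\#S'$. For a map $S\to T$ of $\pi$-finite spaces with
fibers $S_t$ there is the Fubini formula
\begin{equation}\label{eq:Fubini}
\int_S\alpha=\int_{t\in T}\int_{S_t}\alpha .
\end{equation}
Indeed, by additivity one may take $S$ and $T$ connected. The formula then says
$\#S=\#T\cdot\#S_t$, which follows from the long exact sequence; see
also~\cite{BD,Quinn}.

\subsection{Bordism groups and invertible field theories}

Fix a map $\beta\colon B\to\rB O(d)$. A \emph{$B$-structure} on a manifold of
dimension at most $d$ is a lift to $B$ of its tangent bundle, stabilized to
rank $d$. A \emph{$B$-diffeomorphism} is a diffeomorphism respecting these
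lifts up to homotopy. A \emph{field theory} is a symmetric monoidal functor
$Z\colon\Bord_d^B\to\sVec_k$ from the category of closed $(d-1)$-dimensional
$B$-manifolds and their bordisms to the category of super vector spaces and
even maps. It is \emph{invertible} if its values are super lines and
isomorphisms.

A space $X$ over $B$ carries a vector bundle $\gamma_X$ of rank $d$. Let
$\Omega_d(X)$ be the bordism group of closed $d$-manifolds $K$ with a map
$f\colon K\to X$ and a stable isomorphism $TK\cong f^*\gamma_X$. It is $\pi_0$
of the Thom spectrum of $-\gamma_X$, and is the group called semistable
in~\cite{RSP}. If $K$ is a closed $d$-dimensional $B$-manifold, each
$f\in\Map_B(K,X)$ is an $X$-structure on $K$ and defines a class
$[K,f]\in\Omega_d(X)$. For $p\colon X\to X'$ over $B$ we have
$p_*[K,f]=[K,pf]$.

\begin{theorem}[{\cite{GMTW}; see \cite[\S5]{FH} and
\cite[App.~B]{HS}}]\label{thm:inv}
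For every homomorphism $\omega\colon\Omega_d(X)\to k^\times$ there is an
invertible field theory $\cI\colon\Bord_d^X\to\sVec_k$, unique up to
isomorphism, whose value on each closed $X$-manifold $(K,f)$ is
$\omega([K,f])$.
\end{theorem}

Here~\cite{GMTW} shows that inverting all morphisms of $\Bord_d^X$ gives a
Picard groupoid whose unit has automorphism group $\Omega_d(X)$. Symmetric
monoidal functors from a Picard groupoid to super lines are classified by the
characters of this automorphism group.

\subsection{Summing over fields}

Let $X\to B$ be $n$-finite, and let $\omega$ and $\cI$ be as in
Theorem~\ref{thm:inv}. For a $B$-manifold $W$, the space of fields
$\cF(W)=\Map_B(W,X)$ is $\pi$-finite by Lemma~\ref{lem:lifts}(3). If $P$ is
closed of dimension $d-1$, a path in $\cF(P)$ is an $X$-structure on the
cylinder. Hence the super lines $\cI(P,g)$ form a local system on $\cF(P)$.

\begin{definition}[{\cite[\S4.1]{RSP}; cf.~\cite{Quinn,FHLT}}]\label{def:FP}
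The \emph{finite path integral theory} $\FP_{X,\omega}$, said to be of
\emph{type $n$}, assigns to $P$ the space of flat sections of this local
system\footnote{The definition in~\cite{RSP} is phrased with coinvariants in
place of invariants. The norm map identifies the two versions, and both have
the partition function~\eqref{eq:closed}.}. A bordism $W\colon P_0\to P_1$ acts
by
\begin{equation}\label{eq:bordism}
\bigl(\FP_{X,\omega}(W)s\bigr)(g)=\int_{f\in\cF(W)_g}\cI(W,f)\,s(f|_{P_0}),
\end{equation}
where $\cF(W)_g$ is the fiber of $\cF(W)\to\cF(P_1)$ over $g$.
\end{definition}

This is a field theory. For a second bordism $W'\colon P_1\to P_2$, the
restriction $\cF(W'\circ W)_h\to\cF(W')_h$ has fiber $\cF(W)_{f'|_{P_1}}$ over
$f'$, so compatibility with composition is~\eqref{eq:Fubini}. For a cylinder,
the domain of integration is contractible and we get the identity. Disjoint
unions give products of spaces of fields, and so tensor products of spaces of
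sections. On a closed $d$-manifold $K$, formula~\eqref{eq:bordism} reads
\begin{equation}\label{eq:closed}
\FP_{X,\omega}(K)=\int_{f\in\Map_B(K,X)}\omega([K,f]).
\end{equation}

\section{Characters and the sensitivity of finite path integrals}
\label{sec:detect}

\subsection{Fields define characters}

Fix an $n$-finite map $X\to B$. Let $G_X$ be the set of pairs $(E,\omega)$,
where $E\to X$ is an $n$-finite map, taken up to equivalence over $X$, and
$\omega\colon\Omega_d(X)\to k^\times$ is a homomorphism. This is a commutative
monoid with unit $(X,1)$ and product
\[
(E,\omega)\cdot(E',\omega')=(E\times_XE',\,\omega\omega').
\]
Let $K$ be a closed $d$-dimensional $B$-manifold and let $f\in\Map_B(K,X)$.
Regard $K$ as a space over $X$ by means of $f$, and define
\[
\lambda_f(E,\omega)=\#\Map_X(K,E)\cdot\omega([K,f]).
\]
Since $\Map_X(K,-)$ preserves finite products, $\lambda_f$ is a unital monoid
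homomorphism $G_X\to(k,\cdot)$. By the lemma of Dedekind and Artin, distinct
homomorphisms from a monoid to $(k,\cdot)$ are linearly
independent~\cite[\S9.13]{Stacks}.

\begin{lemma}\label{lem:match}
Suppose that all finite path integral theories of type $n$ agree on $M$ and
$N$. Then for each $u\in\Map_B(M,X)$ there is a $g\in\Map_B(N,X)$ with
$\lambda_g=\lambda_u$.
\end{lemma}

\begin{proof}
Let $(e\colon E\to X,\omega)\in G_X$. The composite $E\to B$ is $n$-finite, so
$\FP_{E,\omega e_*}$ is a theory of type $n$. The fiber of
$\Map_B(K,E)\to\Map_B(K,X)$ over $f$ is $\Map_X(K,E)$.
Hence~\eqref{eq:closed} and~\eqref{eq:Fubini} give
\[
\FP_{E,\omega e_*}(K)=\int_{f\in\Map_B(K,X)}\lambda_f(E,\omega).
\]
The hypothesis therefore yields an equality of functions on $G_X$,
\[
\int_{f\in\Map_B(M,X)}\lambda_f=\int_{g\in\Map_B(N,X)}\lambda_g .
\]
Both sides are finite sums with positive rational coefficients. After
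collecting equal terms, $\lambda_u$ thus has a non-zero coefficient on the
left. By linear independence it also occurs on the right.
\end{proof}

\subsection{Recovering the type and the bordism class}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For any theory $\FP_{E,\omega}$ of type $n$, Lemma~\ref{lem:lifts}(1) gives
\[
\FP_{E,\omega}(M)=\int_{h\in\Map_B(X,E)}\omega(h_*[M,u]),
\]
and similarly for $N$. An equivalence $p$ as in the statement identifies the
two integrals.

Conversely, suppose that all theories of type $n$ agree on $M$ and $N$. By
Lemma~\ref{lem:match}, choose $g\colon N\to X$ over $B$ with
$\lambda_g=\lambda_u$. By Lemma~\ref{lem:lifts}(1) we may write $g\simeq pv$
for a map $p\colon Y\to X$ over $B$. We evaluate the equality
$\lambda_g=\lambda_u$ on two kinds of elements.

At $(X,\omega)$ it gives $\omega([N,g])=\omega([M,u])$ for all $\omega$. The
group $k^\times$ is divisible and has elements of every order, so its
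characters separate the elements of any abelian group. Thus
$p_*[N,v]=[N,g]=[M,u]$.

The map $p$ is $n$-finite, so we may also evaluate at $(p\colon Y\to X,1)$.
This gives
\[
\#\Map_X(M,Y)=\#\Map_X(N,Y),
\]
which is non-zero because $v\in\Map_X(N,Y)$. By Lemma~\ref{lem:lifts}(1),
applied over $X$, the space $\Map_X(X,Y)\simeq\Map_X(M,Y)$ is then non-empty.
In other words, $p$ has a section $s$.

In particular, for every $b\in B$ the fiber $X_b$ is a retract of $Y_b$.
Exchanging the roles of $M$ and $N$ shows that $Y_b$ is a retract of $X_b$.
Measure the size of a $\pi$-finite space $F$ by the integer
\[
\sigma(F)=\sum_{[y]\in\pi_0F}\ \prod_{i\geq1}|\pi_i(F,y)| .
\]
The inclusion of a retract $F\to F'$ is injective on components and on all
homotopy groups. Hence $\sigma(F)\leq\sigma(F')$, with equality only if the
inclusion is an equivalence. It follows that $\sigma(X_b)=\sigma(Y_b)$ and that
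$s_b\colon X_b\to Y_b$ is an equivalence for every $b$. Therefore $s$ and $p$
are equivalences.
\end{proof}

\section{Semisimplicity and stabilization}\label{sec:ss}

From now on $d=2q\geq2$, the space $B$ is connected, and
$\beta\colon B\to\rB O(d)$ is $(q-1)$-truncated.

\subsection{Connected sums and semisimple theories}\label{sec:setup}

We first set up the notions in Theorems~\ref{thm:A} and~\ref{thm:B},
following~\cite[\S3.5, \S5.1, \S5.3]{RSP}. Factor $B\to\rB O$ as a
$(q-1)$-connected map $B\to B_\infty$ followed by a $(q-1)$-truncated map
$B_\infty\to\rB O$.

\begin{lemma}\label{lem:stable}
The map $c\colon B\to B_\infty\times_{\rB O}\rB O(d)$ is an equivalence. Hence
$B$-structures are the same as $B_\infty$-structures on the stable tangent
bundle.
\end{lemma}

\begin{proof}
Source and target are $(q-1)$-truncated over $\rB O(d)$, so $c$ is
$(q-1)$-truncated. The projection from the target to $B_\infty$ has fiber
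$O/O(d)$, which is $(2q-1)$-connected, and so is bijective on $\pi_i$ for
$i\leq q$. Thus $c$ is also $(q-1)$-connected.
\end{proof}

As $B$ is connected, the fiber of $\beta$ has at most two components, and a
reflection permutes them transitively. So a $B_\infty$-structure extends over a
$1$-handle joining two $B$-manifolds, after reflecting one attaching disk if
necessary. This defines connected sums of $B$-manifolds. In the case of
interest they involve no ambiguity.

\begin{lemma}\label{lem:sum}
Let $M$ be a closed connected $d$-dimensional $B$-manifold, and let $K$ be any
$B$-manifold diffeomorphic to $\#^j(S^q\times S^q)$, where $j\geq0$. Up to
$B$-diffeomorphism, $M\#K$ depends only on $M$ and $j$.
\end{lemma}

\begin{proof}
By the disk theorem we may always use the same disk in $M$; let $M^\circ$ be
the complement of its interior. Since $K$ has an orientation reversing
diffeomorphism, the disk theorem also shows that any two such sums are
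diffeomorphic relative to $M^\circ$. They arise from $M^\circ$ by attaching
cells of dimensions $q$ and $2q$. Their $B$-structures therefore agree by
Lemma~\ref{lem:lifts}(2), applied to $\beta$.
\end{proof}

We write $M_j=M\#^j(S^q\times S^q)$ for this $B$-manifold. Then $M_0\cong M$
and $(M_i)_j\cong M_{i+j}$. By definition, $M$ and $N$ are \emph{$B$-stably
diffeomorphic} if $M_r\cong N_r$ as $B$-manifolds for some $r$. In that case
$M_j\cong N_j$ for all $j\geq r$.

Fix a point in the fiber of $\beta$. By Lemma~\ref{lem:stable}, every stably
framed manifold of dimension at most $d$ becomes a $B$-manifold. We give
spheres their bounding stable framings, and products the product framing. For
$a\geq1$, let $\Pi_j\subset\mathbb{R}^{a+1}$ be the unit disk with $j$ small
open round disks removed, viewed as a framed bordism from $j$ copies of $S^a$
to $S^a$. If $Q$ is a closed stably framed $(d-a-1)$-manifold and $Z$ is a
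field theory, then $Z(S^a\times Q)$ is a super commutative algebra with
$j$-fold product $Z(\Pi_j\times Q)$ and unit $Z(D^{a+1}\times Q)$. Like every
state space of a field theory, it is finite-dimensional.

\begin{definition}[\cite{Reutter,RSP}]\label{def:ss}
A field theory $Z$ is \emph{semisimple} if the algebras $Z(S^{2q-1})$ and
$Z(S^q\times S^{q-1})$, obtained from $(a,Q)=(2q-1,\mathrm{pt})$ and
$(a,Q)=(q,S^{q-1})$, are semisimple.
\end{definition}

\subsection{The powers of one element compute all stabilizations}

Let $Z$ be any field theory, and put $T=S^q\times S^{q-1}$ and $A=Z(T)$. The
stable framing of $T$ is restricted from $D^{q+1}\times D^q$, so it extends
over both $S^q\times D^q$ and $D^{q+1}\times S^{q-1}$. A stably framed
null-bordism can be read in either direction. We thus have $B$-bordisms
\[
V=S^q\times D^q\colon\emptyset\to T,\qquad
C=D^{q+1}\times S^{q-1}\colon T\to\emptyset .
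\]
Let $x=Z(V)\in A$. For a closed connected $B$-manifold $M$, form a connected
sum with $C$ at any interior disk, and let $t_M=Z(M\#C)\colon A\to k$.

\begin{lemma}\label{lem:powers}
For all $j\geq0$ we have $t_M(x^{j+1})=Z(M_j)$.
\end{lemma}

\begin{proof}
By functoriality, $t_M(x^{j+1})=Z(M\#K)$, where
\[
K=C\circ(\Pi_{j+1}\times S^{q-1})\circ V^{\sqcup(j+1)} .
\]
Let $\Sigma$ be $\Pi_{j+1}$ with its outer boundary capped off by $D^{q+1}$.
Then
\[
K=(\Sigma\times S^{q-1})\cup(\partial\Sigma\times D^q)
=\partial(\Sigma\times D^q).
\]
Now $\Sigma$ is $S^{q+1}$ with $j+1$ round disks removed, which is the boundary
connected sum of $j$ copies of $S^q\times D^1$ (a disk if $j=0$). Hence
$\Sigma\times D^q$ is the boundary connected sum of $j$ copies of
$S^q\times D^{q+1}$, and $K$ is diffeomorphic to $\#^j(S^q\times S^q)$. By
Lemma~\ref{lem:sum}, $M\#K\cong M_j$ as $B$-manifolds.
\end{proof}

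\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Z$ be semisimple and suppose $M_r\cong N_r$. The element $x$ is even,
hence central, and the center of a semisimple algebra has no non-zero
nilpotents. So the minimal polynomial of $x$ has no repeated root, and
$x=x^2h(x)$ for some polynomial $h$. Iterating, we find
\[
x=x^{r+1}h(x)^r=\sum_{j\geq r}c_j\,x^{j+1}
\]
for finitely many scalars $c_j$. Applying $t_M$ and $t_N$ and using
Lemma~\ref{lem:powers} gives
\[
Z(M)=\sum_{j\geq r}c_jZ(M_j)=\sum_{j\geq r}c_jZ(N_j)=Z(N).\qedhere
\]
\end{proof}

\begin{remark}
This argument works over any field, and it makes no use of the algebra
$Z(S^{2q-1})$.
\end{remark}

\subsection{Theories of type $q-1$ are semisimple}

\begin{proposition}\label{prop:ss}
Let $Z=\FP_{X,\omega}$ be of type $q-1$, let $a\geq q$, and let $Q$ be a closed
stably framed $(d-a-1)$-manifold. Then $Z(S^a\times Q)$ is isomorphic to the
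algebra of $k$-valued functions on the finite set $\pi_0\Map_B(Q,X)$. In
particular, $Z$ is semisimple.
\end{proposition}

\begin{proof}
Put $U=D^{a+1}\times Q$ and $W=\Pi_2\times Q$. Then $U$ is the union of $W$ and
two rescaled copies $\iota_1,\iota_2\colon U\to U$ of itself. It arises from
$\partial U$, and also from $W$, by attaching cells of dimension at least
$a+1\geq q+1$. By Lemma~\ref{lem:lifts}(1), both restriction maps
\[
\cF(U)\longrightarrow\cF(W)\longrightarrow\cF(\partial U)
\]
are therefore equivalences. We may thus regard elements of $Z(\partial U)$ as
flat sections over $\cF(U)$. Moreover, the integrals~\eqref{eq:bordism}
defining the unit $Z(U)$ and the product $Z(W)$ are taken over contractible
spaces.

The unit is then the section $e(f)=\cI(U,f)$. It is even, and it vanishes
nowhere because $\cI$ is invertible. So each flat section is uniquely of the
form $\phi e$, with $\phi$ a function on $\pi_0\cF(U)$. The structure map
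$U\to B$ factors through the projection to $Q$, which is a homotopy
equivalence. Hence $\pi_0\cF(U)=\pi_0\Map_B(Q,X)$. Since $\iota_1$ and
$\iota_2$ commute with this projection, the fields $f_i=\iota_i^*f$ lie in the
component of $f$. Functoriality of $\cI$ now gives
\[
(\phi e\cdot\psi e)(f)
=\phi(f_1)\psi(f_2)\;\cI(W,f|_W)\bigl(\cI(U,f_1)\otimes\cI(U,f_2)\bigr)
=\phi(f)\psi(f)\,e(f).
\]
Thus $\phi\mapsto\phi e$ is an isomorphism of algebras. Both algebras in
Definition~\ref{def:ss} have $a\geq q$, so $Z$ is semisimple.
\end{proof}

\section{Kreck's theorem and the proof of the main theorem}\label{sec:main}

The remaining input is the closed case of Kreck's stable classification.

\begin{theorem}[{\cite[Thm.~C and Thm.~2]{Kreck}}]\label{thm:Kreck}
Let $q\geq2$ and let $X_\infty\to\rB O$ be $(q-1)$-truncated. Let $M$ and $N$
be closed connected $2q$-manifolds with $X_\infty$-structures on their stable
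tangent bundles, such that $M\to X_\infty$ and $N\to X_\infty$ are
$(q-1)$-connected. Suppose that $M$ and $N$ are $X_\infty$-bordant and have the
same Euler characteristic. Then for some $r$ there is a diffeomorphism
$M\#^r(S^q\times S^q)\cong N\#^r(S^q\times S^q)$ compatible with the
$X_\infty$-structures, where $S^q\times S^q$ carries the structure restricted
from $D^{q+1}\times D^{q+1}$.
\end{theorem}

Kreck works with stable normal bundles. Composing $X_\infty\to\rB O$ with the
inversion map of $\rB O$ turns the structures above into his normal
$(q-1)$-smoothings.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:A}, and
(2)$\Rightarrow$(3) is Proposition~\ref{prop:ss}.

Assume (3). By Theorem~\ref{thm:C} there are a $(q-1)$-truncated map $X\to B$
and $(q-1)$-connected maps $u\colon M\to X$ and $g\colon N\to X$ over $B$ with
$[M,u]=[N,g]$ in $\Omega_d(X)$. Evaluating the Euler class of $\gamma_X$ on
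fundamental classes, with coefficients twisted by the orientation character,
defines a homomorphism $\Omega_d(X)\to\mathbb{Z}$. Since $u^*\gamma_X\cong TM$
and $g^*\gamma_X\cong TN$, it follows that $\chi(M)=\chi(N)$.

Suppose $q\geq2$. Factor $X\to B\to B_\infty$ as a $(q-1)$-connected map
$X\to X_\infty$ followed by a $(q-1)$-truncated map $X_\infty\to B_\infty$.
With the induced $X_\infty$-structures, $M$ and $N$ satisfy the hypotheses of
Theorem~\ref{thm:Kreck}. The resulting diffeomorphism respects
$B_\infty$-structures. By Lemmas~\ref{lem:stable} and~\ref{lem:sum}, it is a
$B$-diffeomorphism $M_r\cong N_r$.

If $q=1$, then $B$ and $X$ are connected covering spaces of $\rB O(2)$, so each
is $\rB O(2)$ or $\rB SO(2)$. As $u$ and $g$ are surjective on $\pi_1$, the
surfaces $M$ and $N$ are both orientable or both non-orientable. They have the
same Euler characteristic, so they are diffeomorphic by the classification of
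surfaces. If $B=\rB SO(2)$, the diffeomorphism can be chosen to preserve
orientations.
\end{proof}

\end{document}
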